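\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cR}{\check{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\End}{\mathrm{End}\,}

\begin{document}

\title{\textbf{Integrable Boundaries of the Fused ABJM Spin Chain}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the integrable boundaries of the ABJM spin chain with a boundary space of any finite dimension. A Hermitian boundary term preserves the even local charges if and only if it is generated by a regular solution of the reflection equation of the fused model. Every irreducible solution of this kind factorizes into two elementary K-matrices, which come from a representation of a reflection algebra or of a twisted Yangian. For boundary spaces of dimension at most two we list all the Hamiltonians. The flavored ABJM boundary is on the list, and the free end is not.
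\end{abstract}

\section{Introduction}

In the scalar sector of planar ABJM theory \cite{ABJM}, the two-loop dilatation operator is the Hamiltonian of an integrable spin chain whose sites alternate between the representations $\mathbf 4$ and $\bar{\mathbf 4}$ of $SU(4)$ \cite{MZ,BR}. Bai, Feng and Shao \cite{BFS} merged neighbouring sites and obtained a nearest-neighbour chain with a regular R-matrix and a boost operator, called the fused model. They also expressed the open chain Hamiltonian through fused K-matrices, which were left undetermined, and extracted a criterion on the index structure of the boundary terms.

Several particular boundaries have been studied. The chain attached to a giant graviton is integrable \cite{giant}. The flavored ABJM chain \cite{flavor} fails the criterion of \cite{BFS} and was conjectured there to be non-integrable, but Bai, Hou, Shao and Wu \cite{BHSW} have recently proved its integrability with operator-valued soliton non-preserving K-matrices. Wu \cite{Wu} applied the coordinate Bethe ansatz to a three-parameter family of boundary terms and found that only the flavored boundary and the free end pass. Reflection equations for this chain also appear in the study of boundary states \cite{LBSW,BYS,mixed}.

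There are general results as well. For the fundamental $SU(N)$ R-matrix, the numerical solutions of soliton preserving (SP) and soliton non-preserving (SNP) type \cite{Doikou} are classified in \cite{AACDFR}. Operator-valued solutions are governed by reflection algebras \cite{Sklyanin,MR} and twisted Yangians \cite{MNO,Molev}. Gombor \cite{Gombor} showed that a rational K-matrix which is invertible at infinity preserves a symmetric subalgebra. These results do not say whether the fused model has further solutions, or whether an integrable boundary must have a K-matrix at all.

In this paper we answer both questions for Hermitian boundary terms, with no ansatz and no symmetry assumption. We reconstruct the K-matrix from finitely many conservation laws, and then prove that it is always a fusion of elementary SP or SNP K-matrices. The first step has a bulk counterpart in the theorem of Sanatani, Shiraishi and Ishii \cite{SSI}, where one conservation law suffices. The second adapts to boundaries the strategy of Wendlandt \cite{Wendlandt} for R-matrix presentations of Yangians. Both steps hold for the alternating $SU(N)$ chain with any $N\ge3$.

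Section 2 reviews the fused model. In section 3 we state the main theorem and construct the K-matrix from the charges. In section 4 we solve the fused reflection equation. Section 5 lists the Hamiltonians with small boundary spaces, and the last section discusses what remains open.

\section{Review of the fused model}

In this section we collect the properties of the bulk chain. Let $N\geq3$ and $\rho=N/2$. Odd and even sites carry the fundamental representation $V$ and its dual $\bar V$, both identified with $\mathbb C^N$. A \emph{cell} is $U=V\otimes\bar V$, on which $x\in\g=\mathfrak{sl}_N$ acts by $\pi(x)=x\otimes1-1\otimes x^t$. With $\PP=\sum e_{ij}\otimes e_{ji}$ and $\KK=\sum e_{ij}\otimes e_{ij}$, the R-matrices for like and unlike sites are, in braid form,
\begin{equation}
r(u)=\frac{1+u\PP}{1+u},\qquad s(u)=\PP-\frac{\KK}{u+\rho}.
\end{equation}
We put $c=s(0)$ and $z=\PP c=1-\KK/\rho$, so that $c^2=z^2=1$.

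The fused R-matrix of \cite{BFS} acts on two cells and reads
\begin{equation}
\cR(u)=s_{23}(u)\,r_{12}(u)\,r_{34}(u)\,s_{23}(u).
\end{equation}
It is Hermitian for real $u$, with $\cR(0)=1$ and $\cR(u)\cR(-u)=1$. Writing $\cR_j$ for its action on cells $j$ and $j+1$, we have
\begin{equation}\label{YBE}
\cR_j(u)\cR_{j+1}(u+v)\cR_j(v)=\cR_{j+1}(v)\cR_j(u+v)\cR_{j+1}(u).
\end{equation}
The Hamiltonian density is $h=\cR'(0)=h_{123}+h_{234}-2$, where
\begin{equation}\label{h}
h_{123}=\PP_{13}-\frac1\rho\{\PP_{13},\KK_{12}\}=z_{12}\PP_{13}z_{12}-\frac{\KK_{12}}{\rho^2}.
\end{equation}
For $N=4$ this is the ABJM density. We write $h_j=\cR_j'(0)$.

Two limits will be needed. If $\mathcal P$ exchanges the two cells, then at large $u$
\begin{equation}\label{large}
\mathcal R(u)=\mathcal P\cR(u)=1+\frac{\Omega-2}{u}+O(u^{-2}),\qquad \Omega=\sum_{i,j}\pi(e_{ij})\otimes\pi(e_{ji}),
\end{equation}
where $\Omega$ is the split Casimir of $\g$. Also, $(1+u)^2(u+\rho)^2\cR(u)$ is a polynomial of degree four, whose value at $u=-\rho$ has rank one:
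\begin{equation}\label{omega}
\KK_{23}(1-\rho\PP_{12})(1-\rho\PP_{34})\KK_{23}=\rho^2|\omega\rangle\langle\omega|,\qquad|\omega\rangle=\sum_{i,j}|i,j,j,i\rangle .
\end{equation}

We add one remark on the boost operator $\mathcal B=-\sum_j jh_j$. The fused transfer matrix is the product $\tau(u)\bar\tau(u)$ of those with auxiliary spaces $V$ and $\bar V$. Let $\ell_j(u)$ be the product of the two R-matrices that couple either one of these spaces to cell $j$. Four elementary Yang-Baxter moves give $\cR_j(v)\ell_j(u+v)\ell_{j+1}(u)=\ell_j(u)\ell_{j+1}(u+v)\cR_j(v)$, and therefore
\begin{equation}
[h_j,\ell_j\ell_{j+1}]=\ell_j\ell'_{j+1}-\ell'_j\ell_{j+1}.
\end{equation}
The summation performed in \cite{BFS} then gives $\tau'=[\mathcal B,\tau]$ and $\bar\tau'=[\mathcal B,\bar\tau]$ separately on the infinite chain. So each sub-chain has a boost operator. The contrary argument of \cite{BFS} compares the ranges of densities in an identity that holds only for their sums.

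\section{Reflection matrix from conserved charges}

In this section we define integrability of a boundary by conservation laws and show that it is equivalent to the reflection equation.

\subsection{Integrable boundary terms}

Consider the half-line $W\otimes U_1\otimes U_2\otimes\cdots$, where $W$ is a Hilbert space of finite dimension $d$, with the Hamiltonian
\begin{equation}
H=b+\sum_{j\ge1}h_j,\qquad b=b^\dagger\in\End(W\otimes U_1).
\end{equation}
Boundary interactions of longer range are covered by including some cells in $W$.

Let $\mathcal A$ be the algebra of operators acting on $W$ and finitely many cells. A sum of terms of bounded range, such as $H$, is understood through its commutator action on $\mathcal A$. Such sums form a Lie algebra, in which the elements of $\mathcal A$ form an ideal. The Baker-Campbell-Hausdorff formula defines sums $Q_n$ of this kind by
\begin{equation}
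\Lambda(u)=\cR_1(u)\cR_2(u)\cR_3(u)\cdots=\exp\sum_{n\ge1}u^nQ_{n+1}.
\end{equation}
Away from the boundary these are the usual local charges in $\log\tau(u)\bar\tau(u)$, so they commute modulo $\mathcal A$. We say that $Q_n$ \emph{survives} if $Q_n+X$ commutes with $H$ for some $X\in\mathcal A$. We call $b$ \emph{integrable} if all the even charges $Q_{2n}$ survive.

We call $b$ \emph{irreducible} if the only operators on $W$ that commute with it are scalars. Since $b$ is Hermitian, its entries then act irreducibly on $W$. Any $b$ is an orthogonal direct sum of irreducible ones, and a charge survives exactly when it survives for each summand. It is therefore enough to treat the irreducible case.

The reflection equation of the fused model is
\begin{equation}\label{RE}
\cR_1(u-v)K(u)\cR_1(u+v)K(v)=K(v)\cR_1(u+v)K(u)\cR_1(u-v),
\end{equation}
with $K(u)\in\End(W\otimes U_1)$. Given a matrix $k(u)$ acting on $W$ and the first site only, we define two fused matrices:
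\begin{equation}\label{F}
\begin{aligned}
\text{SP}:&\quad F(u)=k(u)\,s_{12}(2u)\,\bar k(u)\,c_{12},&\quad\bar k(u)&=k(-u-\rho)^t+\frac{\tr k(-u-\rho)}{2u},\\
\text{SNP}:&\quad F(u)=k(u)\,r_{12}(2u)\,\bar k(u),&\quad\bar k(u)&=k(-u)^{-1}.
\end{aligned}
\end{equation}
The transposition and the trace refer to the site, not to $W$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $b$ be Hermitian and irreducible, and put $\nu=N^4d^2$. The following are equivalent.}
\begin{itemize}
\item[(a)] \emph{$b$ is integrable.}
\item[(b)] \emph{The charges $Q_4,Q_6,\dots,Q_{8\nu}$ survive.}
\item[(c)] \emph{Equation (\ref{RE}) has a rational solution $K(u)=1+2ub+O(u^2)$.}
\item[(d)] \emph{A scalar multiple of one of the matrices $F(u)$ in (\ref{F}) is rational and equals $1+2ub+O(u^2)$. Here $k(u)$ is the generating matrix of a reflection algebra $\mathcal B(N,p)$ (SP) or of a twisted Yangian $Y^\pm(N)$ (SNP), in an irreducible representation on $W$.}
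\end{itemize}

The algebras in (d) are recalled in section 4.1. Their finite-dimensional irreducible representations are classified in \cite{MR,Molev}. Clearly (a) implies (b). We prove (b)$\Rightarrow$(c)$\Rightarrow$(a) in this section, and the equivalence with (d) in the next.

\subsection{Operators commuting with the Hamiltonian}

We first note that, for $N\times N$ matrices $y$ and $y'$,
\begin{equation}\label{yy}
y\otimes1=z(1\otimes y')z\quad\Longrightarrow\quad y\text{ and }y'\text{ are scalar}.
\end{equation}
Indeed, $z$ fixes $|i,j\rangle$ for $i\neq j$, so $y_{ip}\delta_{jq}=\delta_{ip}y'_{jq}$ whenever $i\ne j$ and $p\ne q$. For $N\ge3$ this makes both matrices diagonal with all diagonal entries equal.

For distinct $i,j,p$, the matrix elements of $h$ in its second cell follow from (\ref{h}):
\begin{equation}
\langle p,i|h|p,j\rangle=1\otimes e_{ji},\qquad\langle i,p|h|j,p\rangle=z(e_{ji}\otimes1)z .
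\end{equation}
An operator commuting with the first set has the form $y\otimes 1$. One commuting with the second set has the form $z(1\otimes y')z$. By (\ref{yy}), only scalars commute with both. This proves
\begin{itemize}
\item[(L1)] If $U_j$ is the last cell on which $X\in\mathcal A$ acts nontrivially, then $[H,X]$ acts nontrivially on $U_{j+1}$.
\end{itemize}
In particular, an $X\in\mathcal A$ commuting with $H$ acts only on $W$, and irreducibility gives
\begin{itemize}
\item[(L2)] If $X\in\mathcal A$ and $[H,X]=0$, then $X$ is scalar.
\end{itemize}

\subsection{The linear equation for the K-matrix}

Differentiating (\ref{YBE}) at $v=0$ gives $\Lambda h_j\Lambda^{-1}=h_{j+1}+J_j-J_{j+1}$, where $J_j=\cR_1\cdots\cR_{j-1}\cR_j'\cR_j^{-1}\cdots\cR_1^{-1}$. Each Taylor coefficient of $J_j$ is supported near cell $j$, so the sum telescopes:
\begin{equation}
H(u)=\Lambda(u)H\Lambda(u)^{-1}=b(u)+\sum_{j\ge2}h_j,\qquad b(u)=\big(\cR_1(u)b+\cR_1'(u)\big)\cR_1(u)^{-1}.
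\end{equation}
Unitarity of $\cR$ gives $b(-u)=\cR_1(u)^{-1}\big(b\cR_1(u)+\cR'_1(u)\big)$.

Assume (b). Let $\tilde Q_{2n}$ be the conserved modification of $Q_{2n}$ for $2n\le8\nu$, with $\tilde Q_2=H$, and let $\tilde Q_{2n}=Q_{2n}$ otherwise. Define
\begin{equation}
\tilde K(u)=\Lambda(-u)\exp\Big(2\sum_{n\ge1}u^{2n-1}\tilde Q_{2n}\Big)\Lambda(u)^{-1}.
\end{equation}
Modulo $\mathcal A$, the three exponents commute and add up to zero. Hence $\tilde K$ is a power series with coefficients in $\mathcal A$ and $\tilde K(0)=1$. By construction
\begin{equation}\label{approx}
\tilde K(u)H(u)\tilde K(u)^{-1}-H(-u)=O(u^{8\nu+1}).
\end{equation}
A priori this holds up to an additive scalar, but the left side has coefficients in $\mathcal A$ with zero trace, so the scalar vanishes.

At order $u^n$, equation (\ref{approx}) expresses $[H,\tilde K_n]$ through the lower coefficients of $\tilde K$ and the coefficients of $b(u)$. The latter act on $W\otimes U_1\otimes U_2$. By induction and (L1), $\tilde K_n$ acts only on $W\otimes U_1$ for $n\le8\nu$. The truncation of $\tilde K$ thus solves, up to $O(u^{8\nu+1})$, the equation
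\begin{equation}\label{lin}
K(u)\,b(u)=b(-u)\,K(u),\qquad K(u)\in\End(W\otimes U_1).
\end{equation}
Multiplying by $\cR_1$ on both sides puts it in the form
\begin{equation}\label{lin2}
[b,\cR_1K\cR_1]+\cR_1'K\cR_1-\cR_1K\cR_1'=0 .
\end{equation}
This is also the derivative of (\ref{RE}) at $v=0$ when $K(v)=1+2vb+\cdots$. It is a familiar necessary condition, used systematically for spin-$1/2$ chains in \cite{GSZ}.

Equation (\ref{lin2}) is unaffected by rescaling $\cR$, so we may take $\cR$ to be a polynomial of degree four. We then have a linear system in $\nu$ unknowns with coefficients of degree at most $8$. Its $\nu\times\nu$ minors have degree at most $8\nu$. By Cramer's rule, applied to the approximate solution, they are $O(u^{8\nu+1})$. They therefore vanish identically, and (\ref{lin2}) has an exact polynomial solution with $K(0)\ne0$.

At $u=0$ the equation reads $[H,K(0)]=0$, so by (L2) we may set $K(0)=1$. The next order is $[H,K'(0)-2b]=0$. After multiplication by a scalar polynomial we obtain $K(u)=1+2ub+O(u^2)$.

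\subsection{The reflection equation}

We now show that this $K$ solves (\ref{RE}). Put $M(u,v)=\cR_2(v)\cR_1(u)$ and
\begin{equation}
b(u,v)=\big(Mb+(\partial_u+\partial_v)M\big)M^{-1}=\big(\cR_2(v)b(u)+\cR_2'(v)\big)\cR_2(v)^{-1}.
\end{equation}
By (\ref{YBE}), $\cR_1(v-u)M(u,v)=M(v,u)\cR_2(v-u)$, and the last factor commutes with $b$ and with $\partial_u+\partial_v$. Moreover $K$ commutes with $\cR_2$. Hence
\begin{equation}
\cR_1(v-u)\,b(u,v)=b(v,u)\,\cR_1(v-u),\qquad K(u)\,b(u,v)=b(-u,v)\,K(u).
\end{equation}
Applying these rules four times, we see that each side of (\ref{RE}) conjugates $b(v,u)$ into $b(-v,-u)$. So the ratio $Z(u,v)=(\text{right side})^{-1}(\text{left side})$ commutes with $b(v,u)$.

If the traceless part of $Z$ were nonzero, its lowest Taylor coefficients would commute with $b(0,0)=b+h_1+h_2$, and so with $H$. This contradicts (L2). Thus $Z$ is scalar. Since $\det Z=1$ and $Z(0,0)=1$, we get $Z=1$, which proves (c).

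Hermiticity gives one more property. For real $u$ we have $b(u)^\dagger=b(-u)$, so $K(u)^\dagger$ also solves (\ref{lin}). Then $K(u)^\dagger K(-u)$ commutes with $b(-u)$ and is scalar by the same argument. Taking the highest power of $u$, we find:
\begin{equation}\label{unitary}
\text{the leading coefficient of }K(u)\text{ is a nonzero multiple of a unitary operator.}
\end{equation}

Finally, assume (c). Then (\ref{lin}) holds, so $\Lambda(-u)^{-1}K(u)\Lambda(u)$ commutes with $H$. So does its logarithm, which equals $2\sum u^{2n-1}Q_{2n}$ modulo $\mathcal A$. This proves (a).

\section{The solutions of the fused reflection equation}

In this section we prove the following statement, which assumes neither Hermiticity nor regularity at $u=0$.

\medskip\noindent\textbf{Theorem 2.} \emph{The matrices (\ref{F}) built from representations of $\mathcal B(N,p)$ or $Y^\pm(N)$ solve (\ref{RE}). Conversely, let $K(u)$ be a rational solution of (\ref{RE}) whose entries act irreducibly on $W$ and whose leading coefficient at infinity is invertible. Then $K(u)$ is a scalar multiple of $F(u)$ for an irreducible representation of one of these algebras on $W$. The matrix $k(u)$ is rational up to a scalar factor.}

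\medskip
The first part gives (d)$\Rightarrow$(c). The second part, applied to the solution in (\ref{unitary}), gives (b)$\Rightarrow$(d). This will complete the proof of Theorem 1.

\subsection{The elementary algebras and their fusion}

Let $T(u)$ generate the Yangian of $\mathfrak{gl}_N$ with R-matrix $u+\PP$. For an invertible numerical matrix $G$, let $B_G$ be the subalgebra generated by the coefficients of
\begin{equation}\label{BG}
\begin{aligned}
\text{SP}:&\quad k(u)=T(u)\,G\,T(-u)^{-1},&\quad G^2&=1,&\quad\theta x&=GxG,\\
\text{SNP}:&\quad k(u)=T(u)\,G\,T(-u-\rho)^t,&\quad G^t&=\pm G,&\quad\theta x&=-Gx^tG^{-1}.
\end{aligned}
\end{equation}
Up to a change of basis and of the variable $u$, these are $\mathcal B(N,p)$, where $p$ is the multiplicity of an eigenvalue of $G$, and $Y^\pm(N)$. Every automorphism $\theta$ of $\g$ with $\theta^2=1$ occurs in (\ref{BG}). We denote its eigenspaces by $\g_\pm$.

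We use the following known structure of $B_G$; see \cite[section 3]{MR} and \cite[sections 3, 4]{MNO}. Give the coefficient of $u^{-n}$ in $k(u)$ the degree $n-1$. Let $x(u)$ be the image of $k(u)G^{-1}-1$ in the associated graded algebra $\mathrm{gr}\,B_G$. Then $\theta x(u)=-x(-u)$, the coefficients of $x(u)$ span the $\theta$-twisted current algebra of $\mathfrak{gl}_N$, and $\mathrm{gr}\,B_G$ is its enveloping algebra. The nonzero coefficients of $\tr x(u)$ are the leading terms of central elements, supplied by the Sklyanin determinant. For the quotient $\bar B_G$ by these elements we therefore have
\begin{equation}\label{PBW}
\mathrm{gr}\,\bar B_G=\mathcal U\big(\g_+\oplus\g_-\eta\oplus\g_+\eta^2\oplus\cdots\big),
\end{equation}
where $\eta$ is the current variable. An irreducible representation of $B_G$ on $W$ becomes one of $\bar B_G$ after $k(u)$ is multiplied by a scalar series.

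Fusion requires four elementary reflection equations, one for each pair of site types. Let $k_a$ and $k_b$ each stand for $k$ or $\bar k$. The equations are
\begin{equation}\label{elem}
\varphi(u-v)\,k_a(u)\,\psi(u+v)\,k_b(v)=k_b(v)\,\psi(u+v)\,k_a(u)\,\varphi(u-v).
\end{equation}
In the SP case $(\varphi,\psi)=(r,r)$ for $a=b$ and $(s,s)$ for $a\neq b$. In the SNP case $(\varphi,\psi)=(r,s)$ for $a=b$ and $(s,r)$ for $a\ne b$. The equation with $k_a=k_b=k$ is a defining relation of $B_G$. In the SNP case the other three follow from it by multiplying with inverses and changing the signs of $u$ and $v$.

For the SP case, let $\bar T(u)=[T(u-\rho)^t]^{-1}$, which obeys the exchange relations of an auxiliary space $\bar V$. By the quantum Liouville formula \cite{MNO}, it equals $[T(u+\rho)^{-1}]^t$ times a central series. Put $w=-u-\rho$, and for a numerical matrix $X$ define
\begin{equation}
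\begin{gathered}
D(X)=T(w)XT(-w)^{-1},\qquad\bar D(X)^t=[T(-w)^{-1}]^tX^t\,T(w)^t,\\
Z_a(X)=X+\tr X/a .
\end{gathered}
\end{equation}
The exchange relation gives $T_2(-w)^{-1}(2w+\PP)T_1(w)=T_1(w)(2w+\PP)T_2(-w)^{-1}$. Contracting the column index of space 1 and the row index of space 2 with $X$ yields $Z_{2w}\bar D=DZ_{2w}$. Since $Z_{2w}^{-1}=Z_{2u}$, we obtain $Z_{2u}D=\bar DZ_{2u}$. At $X=G$ this says that, up to a central factor,
\begin{equation}
\bar k(u)=\bar T(u)\Big(G^t+\frac{\tr G}{2u}\Big)\bar T(-u)^{-1}.
\end{equation}
By Sklyanin's dressing argument \cite{Sklyanin}, it now suffices to check (\ref{elem}) at $T=1$, and we may take $G$ diagonal. The matrices $G+\xi/u$ and $G+\bar\xi/u$ solve the equations with $a=b$ \cite{AACDFR}. For $a\ne b$, inserting $s=\PP-\KK/(u+\rho)$ shows that the two sides differ by a term proportional to $\tr G-2\xi-2\bar\xi$. This vanishes for $\xi=0$ and $\bar\xi=\frac12\tr G$, as required.

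The rest is the usual fusion argument \cite{MN}. With $K=F$, the two sides of (\ref{RE}) are words in crossings and reflections of four lines. In the SP case both have length 16 and represent the signed permutation $(-1,-2,-3,-4)$. In the SNP case both have length 14 and represent $(-2,-1,-4,-3)$. These words are reduced, so by Matsumoto's theorem they are related by braid moves. Each move is a trivial commutation, a Yang-Baxter equation or one of the equations (\ref{elem}). Hence $F$ solves (\ref{RE}).

Let $K^0(u)$ be the numerical solution obtained from $F$ at $T=1$, and let $\kappa_0=K^0(\infty)$. Explicitly, $\kappa_0=(G\otimes G^t)z$ for SP and $\kappa_0=(G\otimes G^{-1})\PP$ for SNP. In both cases $\kappa_0\pi(x)\kappa_0^{-1}=\pi(\theta x)$.

Because $\theta x(u)=-x(-u)$, the leading operator part of $\bar k(u)$ is $-x(u)^t\,\bar k(\infty)$. Since $r$ and $s$ tend to $\PP$, it follows that
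\begin{equation}\label{symbol}
\big(F(u)-K^0(u)\big)\kappa_0^{-1}\ \text{ has the image }\ \pi(x(u))\ \text{ in }\mathrm{gr}\,B_G .
\end{equation}

\subsection{The leading term}

Now let $K$ be as in the second part of Theorem 2, rescaled so that $\kappa=K(\infty)$ is finite and invertible. In the rest of this section the subscripts $1,2$ label cells. Equation (\ref{RE}) is equivalent to
\begin{equation}\label{RE2}
\mathcal R_{12}(u-v)K_1(u)\mathcal R_{21}(u+v)K_2(v)=K_2(v)\mathcal R_{12}(u+v)K_1(u)\mathcal R_{21}(u-v).
\end{equation}
Letting $u\to\infty$ shows that the entries of $\kappa$ commute with those of $K(v)$. By Schur's lemma $\kappa$ is numerical.

As in \cite{Gombor}, we next scale $u$ and $v$ to infinity together. By (\ref{large}), the first subleading order gives
\begin{equation}
[\Omega,\kappa_1\kappa_2]=0,\qquad\kappa_1\Omega\kappa_1^{-1}=\kappa_2\Omega\kappa_2^{-1}\equiv\Omega^\theta .
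\end{equation}
The first relation shows that conjugation by $\kappa$ preserves $\pi(\g)$ and so defines an automorphism $\theta$. The two together give $\theta^2=1$.

Choose $G$ in (\ref{BG}) with this $\theta$. Then $y=\kappa\kappa_0^{-1}$ commutes with $\pi(\g)$. Since $U$ is the sum of the adjoint representation and a singlet, $y=\alpha+\beta\KK$ with $\alpha\neq0$. We must exclude $\beta\ne0$.

Send $u,v\to\infty$ with $u-v$ fixed. This gives $\mathcal R_{12}\kappa_1\kappa_2=\kappa_1\kappa_2\mathcal R_{21}$, and the same holds for $\kappa_0$. Hence $y\otimes y$ commutes with $\cR$ and with $h$. From (\ref{h}) we compute
\begin{equation}
\sum_i\langle i,i,1,3|\,h\,|1,2,2,3\rangle=1-\frac N\rho=-1 .
\end{equation}
The bra and the ket are eigenvectors of $y\otimes y$ with eigenvalues $\alpha(\alpha+N\beta)$ and $\alpha^2$. These must agree, so $\beta=0$. After rescaling, $\kappa=\kappa_0$.

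\subsection{Factorization to all orders}

Let $E$ be the abstract algebra generated by the entries of matrices $X^{(n)}$ on $U$, $n\geq 1$, subject to the condition that
\begin{equation}
K(u)=K^0(u)+X(u)\kappa_0,\qquad X(u)=\sum_{n\ge1}X^{(n)}u^{-n},
\end{equation}
satisfies (\ref{RE2}) with denominators cleared. Our solution is a representation of $E$ on $W$. Section 4.1 provides a homomorphism
\begin{equation}
\Phi:E\to\bar B_G\otimes\mathbb C[f_1,f_2,\dots],\qquad K(u)\mapsto f(u)F(u),
\end{equation}
where $f(u)=1+\sum f_nu^{-n}$. We claim that $\Phi$ is an isomorphism.

Give $X^{(n)}$ and $f_n$ the degree $n-1$, and give $u$ and $v$ the degree one. Subtract from (\ref{RE2}) the same equation for $K^0$. The terms with one $X$ and no other correction cancel. The terms of the next degree give the following relation in $\mathrm{gr}\,E$:
\begin{equation}\label{graded}
\begin{aligned}
(u^2-v^2)[X_1(u),X_2(v)]={}&(u+v)[X_1(u)+X_2(v),\Omega]\\
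&-(u-v)[X_1(u)-X_2(v),\Omega^\theta].
\end{aligned}
\end{equation}

Write $X=\pi(\chi)+X^\perp$, where $\chi$ takes values in $\g$ and $X^\perp$ in a $\g$-invariant complement of $\pi(\g)$ in $\End U$. At $v=u$, relation (\ref{graded}) becomes $[X_1^\perp,\Omega]+[X_2^\perp,\Omega]=0$. The two terms lie in different summands of $\End U\otimes\End U$, so each vanishes. Thus $X^\perp$ commutes with $\pi(\g)$, and
\begin{equation}
X(u)=\pi(\chi(u))+\alpha(u)+\beta(u)\KK .
\end{equation}
At $v=-u$, relation (\ref{graded}) and the identity $[\pi(x)_1+\pi(\theta x)_2,\Omega^\theta]=0$ give
\begin{equation}\label{chi}
\theta\chi(u)=-\chi(-u).
\end{equation}

To remove $\beta(u)$ we return to the exact equation (\ref{RE}) and put $u=v-\rho$. By (\ref{omega}), the vector $K(v)\cR_1(2v-\rho)K(v-\rho)|\omega\rangle$ is proportional to $|\omega\rangle$, with a coefficient in $E[[v^{-1}]]$. The same is true for $K^0$. The leading part of the difference says that, in $\mathrm{gr}\,E$,
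\begin{equation}
\big(X_1(v)+X_2(v)\big)|\omega\rangle\propto|\omega\rangle .
\end{equation}
The vector $|\omega\rangle$ is $\g$-invariant, so $\chi$ drops out. But $(\KK\otimes1+1\otimes\KK)|\omega\rangle=2\sum_{i,j}|i,i,j,j\rangle$ is not proportional to $|\omega\rangle$. Hence $\beta(u)=0$.

By (\ref{graded}), the commutator of two generators of $\mathrm{gr}\,E$ is linear in the generators. So $\mathrm{gr}\,E$ is spanned by ordered monomials in the coefficients of $\alpha(u)$ and in those components of $\chi(u)$ that (\ref{chi}) allows. By (\ref{symbol}), $\mathrm{gr}\,\Phi$ sends $\alpha(u)$ to $f(u)-1$ and $\chi(u)$ to the traceless part of $x(u)$. By (\ref{PBW}), it sends these spanning monomials bijectively to a Poincar\'e-Birkhoff-Witt basis. Therefore $\mathrm{gr}\,\Phi$ is an isomorphism, and so is $\Phi$.

It follows that $W$ is an irreducible representation of $\bar B_G\otimes\mathbb C[f_1,f_2,\dots]$. The $f_n$ act as numbers, and $K(u)=f(u)F(u)$.

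It remains to prove rationality. In (\ref{elem}) with $k_a=k_b=k$, replace $k(u)$ by an unknown Laurent series $Y(u)$ in $u^{-1}$, keeping $k(v)$. After clearing denominators and expanding in $v$, this is a linear system with coefficients in $\mathbb C[u]$. Let $Y_0$ be the leading coefficient of a solution. The highest power of $u$ shows that its entries commute with those of $k(v)$, so $Y_0$ is numerical. The leading order at $v=u$ gives $[\PP,Y_0\otimes G]=0$, so $Y_0\propto G$. Subtracting multiples of $k(u)$ order by order, we see that the solution space is one-dimensional. It is defined over $\mathbb C(u)$, so it contains a rational solution. This proves Theorem 2.

\section{Open spin chain Hamiltonians}

In this section we set $N=4$ and find all irreducible Hermitian integrable boundary terms with $d\le2$. Subscripts again label sites.

The Lie algebra in (\ref{PBW}) is generated by $\g_+$ and $\g_-\eta$, or by $\g$ and $\g\eta^2$ when $\theta=1$. So $\bar B_G$ is generated by $\g_+$ and one further multiplet, taken from the corresponding coefficient of $k(u)G^{-1}$. Under the semisimple part of $\g_+$ this multiplet transforms as follows:
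\[
\begin{array}{c|ccc|cc}
&&\text{SP}&&\multicolumn{2}{c}{\text{SNP}}\\ \hline
\text{semisimple part}&\mathfrak{sl}_4&\mathfrak{sl}_3&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&\mathfrak{sp}_4&\mathfrak{so}_4\\
\text{multiplet}&\mathbf{15}&\mathbf3\oplus\bar{\mathbf3}&2\times(\mathbf2,\mathbf2)&\mathbf5&(\mathbf3,\mathbf3)
\end{array}
\]
None of these occurs in $\End W$ when $d\le2$, so the multiplet acts as zero. Hence $W$ is an irreducible $\g_+$-module, and this module determines $k(u)$ up to a scalar factor. It is enough to exhibit one $k(u)$ for each module.

For $d=1$ we take the known solutions $k=\xi+uG$ (SP) and $k=G$ (SNP) \cite{AACDFR}. The parameter $\xi$ runs over the characters of the centre of $\g_+$. In the SP case (\ref{F}) gives $\bar k\propto\bar\xi+uG^t$ with $\xi+\bar\xi=\frac12\tr G$.

For $d=2$ in the SP case, we may take $G=\mathrm{diag}(1,1,-1,-1)$ and identify $W$ with its $+1$ eigenspace. Following the projection method \cite{FS}, we dress $\xi+uG$ with an extra site to form $(u-\xi+\PP)(\xi+uG)(u+\xi+\PP)$. This preserves the subspace $W$ of the extra site. Dividing the restriction by $u+\xi$ gives $k$, and (\ref{F}) then gives $\bar k$:
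\begin{equation}
k=1-\xi^2+2u\,m+u^2G,\qquad\bar k\propto1-\bar\xi^2+2u\,(G-m^t)+u^2G,\qquad\xi+\bar\xi=-1.
\end{equation}
Here $m$ exchanges $W$ with site 1 when that site has $G=+1$, and equals $\xi$ when it has $G=-1$. Again $\xi$ runs over all central characters.

For $d=2$ in the SNP case, write $\mathbb C^4=\mathbf2_R\otimes\mathbf2_D$ and $G=\epsilon\otimes\epsilon$, and take $W=\mathbf2_R$. The solution is $k=(u+\PP^R_{W1})G$, the K-matrix of \cite{BHSW}, where $\PP^R$ exchanges the $R$ doublets. It is an evaluation representation of $Y^+(4)$ \cite{MNO}.

We now impose regularity. Both SNP solutions have $F(0)=1$. For the SP solutions, $F(0)$ is proportional to $k_0\,c\bar k_0c$, where $k_0$ and $\bar k_0$ are the lowest coefficients at $u=0$. These are invertible in every case. By (\ref{yy}), $F(0)$ is scalar exactly when both are scalar.

Next we impose Hermiticity. By (\ref{unitary}), $\theta$ commutes with Hermitian conjugation, so $G$ is a multiple of a unitary matrix. A global $U(4)$ rotation brings it to the standard forms used here. For $d=2$, let $S(x)$ be the action of $x\in\mathfrak{sl}_2$ on $W$. Since $b$ commutes with $S(x)+\pi(x)$, it commutes with $S(x)^\dagger-S(x^\dagger)$. This operator is then scalar and traceless, so it vanishes, and $S$ is the standard doublet in an orthonormal basis. Finally, (\ref{yy}) applied to the anti-Hermitian part of $b$ shows that $\xi$ must be real.

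Evaluating $b=\frac12F(0)^{-1}F'(0)$, we arrive at the complete list. Up to an additive constant, a $U(4)$ rotation and a unitary change of basis in $W$, the irreducible Hermitian integrable boundary terms with $d\le2$ are
\begin{align}
d=1:\quad b&=-\tfrac14\KK_{12},\label{b1}\\
b&=\frac{G_1}{2\xi}+\frac{c_{12}G_1c_{12}}{2\bar\xi}-\tfrac14\KK_{12},\label{b2}\\
b&=G_1\PP_{12}G_1^{-1},\label{b3}\\
d=2:\quad b&=\frac{m}{1-\xi^2}+\frac{c_{12}(G_1-m^t)c_{12}}{1-\bar\xi^2}-\tfrac14\KK_{12},\label{b4}\\
b&=\PP^R_{W1}+\PP^R_{W2}\PP^D_{12}.\label{b5}
\end{align}
In (\ref{b2}), $G=\mathrm{diag}(1,1,\pm1,-1)$ and $\xi,\bar\xi$ are real and nonzero with sum $\frac12\tr G$. In (\ref{b3}), $G=1$ or $G=\epsilon\otimes1$. In (\ref{b4}), $\xi,\bar\xi$ are real and different from $\pm1$, with sum $-1$. In (\ref{b5}), the indices of site 2 have been raised with $G$.

The list has three consequences. First, (\ref{b5}) is the flavored ABJM boundary. In the basis of \cite{BHSW}, the left boundary term of the dilatation operator is $\lambda^2(1-b)$ and the bulk density is $\lambda^2(1-h_{l,l+1,l+2})$. We learn that it is the only integrable boundary of SNP type with $d=2$, so it has no free parameter. We also see that it is generated by a solution of the ordinary, untwisted reflection equation of the fused model, because conjugating both sites and exchanging them restores the cell. The index criterion of \cite{BFS} was derived for a dual K-matrix with invertible $\tr K^+(0)$, and it is not necessary in general.

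Second, the free end $b=0$ is not integrable in the sense of Theorem 1. Indeed, (\ref{b1}) and (\ref{b3}) are not scalar, and the $SU(4)$ average of (\ref{b2}) is (\ref{b1}) plus a constant. The free end passes the test of \cite{Wu} because $\KK_{12}$ annihilates the vacuum and the one-magnon states. It therefore has the same magnon reflection matrix as the integrable boundary (\ref{b1}).

Third, the flavored boundary extends to an $SU(2)_R$ impurity $\vec S$ of any spin $j$. The evaluation representation of $Y^+(4)$ gives $k=(u+L)G$ with $L=\frac12+\vec\sigma^R_1\cdot\vec S$, and $L^2=(j+\frac12)^2$. Hence $F$ is regular, and
\begin{equation}
b=\frac{L\,\PP^R_{12}\PP^D_{12}\,L+L}{(j+\frac12)^2}
\end{equation}
is Hermitian and integrable. For $j=\frac12$ it reduces to (\ref{b5}).

\section{Conclusion and discussion}

We have shown that three descriptions of a Hermitian boundary of the alternating $SU(N)$ chain are equivalent: survival of the even charges, a regular solution of the fused reflection equation, and fusion of elementary SP or SNP K-matrices. Integrability of a given boundary term is thus decided by the rank of the finite linear system (\ref{lin2}). For the ABJM chain with at most two boundary states, the integrable terms are (\ref{b1})--(\ref{b5}) and their direct sums.

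Some questions are not settled here. For $d>2$, every integrable boundary comes from a known list of representations, but we have not described by highest weights which of them give a regular and Hermitian $F$. The number of charges in Theorem 1(b) is probably far from optimal, and by analogy with \cite{SSI} one may ask whether $Q_4$ alone suffices. Solutions with a singular leading coefficient cannot generate irreducible Hermitian boundary terms and were not classified. Finally, it would be interesting to find the spectra of the family (\ref{b4}) and of the higher-spin boundaries, and to see whether they describe defects of ABJM theory.

\end{document}
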